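\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\T}{$(\mathrm{T})$}

\title[Intermediate growth versus property (T)]
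{Intermediate growth versus property (T) for groups with the same profinite completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a product of distinct groups $\SL(l,\F_q)$ whose degrees $l\geq 3$ tend to infinity. We find $w,t\in K$ that generate a torsion group of intermediate growth and have the following property. For every countable residually finite group $H$, the element $t$ has a square root $u\in K$ such that $\langle w,u\rangle$ has Kazhdan's property \T\ and contains a copy of $H$. Both groups have $K$ as their profinite completion. This strengthens theorems of Mimura on dense subgroups of compact groups, and it answers a question of Kionke and Schesler on Grothendieck pairs.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we construct pairs of \textit{RF} (residually finite) groups that have the same finite quotients, although one group is very small and the other is very large. We use the following two notions, in which $\widehat{\Lambda}$ denotes the profinite completion of $\Lambda$.

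\begin{definition}
\begin{enumerate}[$(1)$]
\item Finitely generated RF groups $\Lambda_1\lneq\Lambda_2$ form a \textit{Grothendieck pair} if the inclusion induces an isomorphism $\widehat{\Lambda_1}\to\widehat{\Lambda_2}$.
\item (\cite{KN}) Let $K=\prod_m K_m$ be a product of finite groups. A finitely generated subgroup $\Lambda\leqslant K$ is a \textit{frame} for $K$ if it contains $\bigoplus_m K_m$ and the natural map $\widehat{\Lambda}\to K$ is an isomorphism.
\end{enumerate}
\end{definition}

Frames are dense, and two frames, one properly contained in the other, form a Grothendieck pair.

Lubotzky and Weiss \cite{LW} conjectured that an infinite compact group cannot have both a finitely generated dense amenable subgroup and a dense subgroup with property \T. Ershov and Jaikin-Zapirain, and Kassabov, found counterexamples \cite[Subsection~6.3]{EJ}. Mimura \cite{Mimura} then asked how far apart two finitely generated dense subgroups of a compact group can be. Given a countable RF group $H$, his main theorem provides a compact group with dense subgroups $\Lambda_1=\langle w,u^3\rangle$ and $\Lambda_2=\langle w,u\rangle$ such that $\Lambda_2$ contains $H$ and $\Lambda_1$ is a \textit{locally-finite-lift} of $\Z$, that is, it maps onto $\Z$ with locally finite kernel. All of these groups depend on $H$, and $\Lambda_2$ does not have property \T. In the sequel \cite{MimuraLW} he obtained property \T\ for $\Lambda_2$ and a compact group independent of $H$. It was left unclear whether one can then have $\Lambda_1\leqslant\Lambda_2$; see \cite[Remark~1.7]{Mimura}.

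Having the same profinite completion is much stronger than being dense in a common compact group. Aka \cite{Aka} proved that the completion does not detect property \T, and Kionke and Schesler \cite{KS1} proved that it does not detect amenability. The closest result to ours is \cite[Theorem~10.2]{KS2}, which gives a Grothendieck pair of an amenable group and a group with property $(\tau)$. That paper poses the following question.

\begin{question}[{\cite[Question~10.4]{KS2}}]\label{q}
Can an amenable group and a group with property \T\ form a Grothendieck pair?
\end{question}

Our main theorem gives a positive answer. The smaller group even has intermediate growth, and a single such group serves for all $H$.

\begin{mthm}[Main theorem]\label{A}
Let $(l_m,q_m)_{m\in\N}$ be distinct pairs, where $l_m\geq3$ is an integer, $q_m$ is a prime power, and $l_m\to\infty$. Let
\[
K=\prod_{m\in\N}\SL(l_m,\F_{q_m}),
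\]
and let $n$ be a prime, for instance $n=2$. Then there exist $w,t\in K$ with the following properties.
\begin{enumerate}[$(1)$]
\item The group $\Lambda_1=\langle w,t\rangle$ is a torsion group of intermediate growth, and it is a frame for $K$.
\item For every countable RF group $H$ there exists $u\in K$ with $u^n=t$ such that $\Lambda_2=\langle w,u\rangle$ has property \T, contains a copy of $H$, and is a frame for $K$.
\end{enumerate}
If $(q_m)_m$ is bounded, then the ball of radius $R$ in $\Lambda_1$ has at most $\exp(CR^{0.99})$ elements, for a constant $C$.

The same holds for an arbitrary integer $n\geq2$, provided that all $l_m$ exceed a constant depending on $n$.
\end{mthm}

The theorem applies, for example, to $K=\prod_{l\geq3}\SL(l,\F_2)$.

\begin{remark}
The exponent $2$ and the number of generators cannot be lowered, and every subgroup of $\Lambda_2$ is countable and RF. Proposition~\ref{sharp} shows in addition that the hypothesis $l_m\to\infty$ is necessary, and that $\Lambda_1$ can be neither of polynomial growth nor elementary amenable.
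\end{remark}

Thus equality of the completions must be given up if $\Lambda_1$ is to be a locally-finite-lift of $\Z$, as in \cite{Mimura}. Our second theorem shows that the other improvements remain available in that case.

\begin{mthm}[The elementary amenable version]\label{B}
Let $n\geq2$ and let $p$ be a prime not dividing $n$. There exist $N$ and $w,t\in K=\prod_{i\geq2}\SL(Ni,\F_p)$ with the following properties.
\begin{enumerate}[$(1)$]
\item The group $\langle w,t\rangle$ is a locally-finite-lift of $\Z$, and it is dense in $K$.
\item For every countable RF group $H$ there exists $u\in K$ with $u^n=t$ such that $\langle w,u\rangle$ has property \T\ and contains a copy of $H$.
\end{enumerate}
\end{mthm}

\begin{remark}
Kassabov and Nikolov \cite{KN} construct frames for all topologically finitely generated products of finite simple groups whose ranks tend to infinity. We do not prove Theorem~\ref{A} in that generality; in particular, our source of property \T\ does not apply to alternating groups. We also make no claim of finite presentability.
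\end{remark}

\section{Strategy of the proof of Theorem~\ref{A} and organization of this paper}

As in \cite{Mimura}, the group $\Lambda_1$ is a diagonal product of finite groups with chosen generators. For it to be a frame, its quotient by the direct sum of the factors must have no non-trivial finite quotient. We therefore need generators of the groups $\SL(l,\F_q)$ that satisfy more and more relations of a small group without finite quotients. The proof has four steps.

\begin{enumerate}
\item[\textit{Step $1$}.] We let a fixed group $\Gamma$ act on finite sets built from long coloured paths. In the limit we obtain a torsion group $Q$ of subexponential growth with no non-trivial finite quotient (Proposition~\ref{limit}).
\item[\textit{Step $2$}.] We pass to permutation representations over $\F_q$ and \textit{twist} four parallel edges by a matrix. Short words cannot detect the twist, but the image of $\Gamma$ becomes the whole of $\SL(l,\F_q)$ (Proposition~\ref{key}). This is the key step, and it yields $\Lambda_1$.
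\item[\textit{Step $3$}.] We enlarge $\Lambda_1$ by an elementary group over a finitely generated ring that encodes $H$. The resulting group has property \T\ (Proposition~\ref{kazhdan}).
\item[\textit{Step $4$}.] We achieve this enlargement with one element of order $n$ that commutes with $t$ (Lemma~\ref{root}). Multiplying it by a power of $t$ gives $u$.
\end{enumerate}

The growth and torsion arguments of Step~1 adapt the method of traverses, due to Nekrashevych \cite{Nek} and developed by Bartholdi, Nekrashevych and Zheng \cite{BNZ}. We prove in full the version that we need. Growth of diagonal products was studied by Kassabov and Pak \cite{KP}, and finitely generated infinite torsion groups that are residually finite simple were constructed by Schesler \cite{Sch}. Step~3 rests on \cite{EJ,EJK}, and it encodes $H$ as in \cite{MimuraLW}.

Section~\ref{s:app} contains an application and the sharpness statements. Section~\ref{s:ing} collects the ingredients. Theorem~\ref{A} is proved in Section~\ref{s:A}, and Theorem~\ref{B} in Section~\ref{s:B}.

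\section{Application to ``intermediate growth versus non-exactness''}\label{s:app}

\begin{corollary}
There is a $2$-generated torsion group of intermediate growth that forms a Grothendieck pair with each of continuum many pairwise non-isomorphic, $2$-generated, non-exact groups with property \T.
\end{corollary}

\begin{proof}[Proof, assuming Theorem~$\ref{A}$]
Let $H_0$ be Osajda's finitely generated non-exact RF group \cite{Osajda}. Apply Theorem~\ref{A} to $H_0\times H_1$, where $H_1$ runs through B.~H.~Neumann's continuum of pairwise non-isomorphic $2$-generated RF groups \cite{Neumann}. Exactness passes to subgroups, and each $\Lambda_2$ has only countably many finitely generated subgroups.
\end{proof}

The following standard arguments show that Theorem~\ref{A} is sharp.

\begin{proposition}\label{sharp}
\begin{enumerate}[$(1)$]
\item Let $\Lambda_1,\Lambda_2$ be infinite finitely generated groups with $\widehat{\Lambda_1}\simeq\widehat{\Lambda_2}$. If $\Lambda_2$ has property \T, then $\Lambda_1$ is not elementary amenable. In particular, it does not have polynomial growth.
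\item Let $K$ be as in Theorem~$\ref{A}$, except that $l_m$ does not tend to infinity. Then $K$ has no finitely generated dense amenable subgroup.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Elementary amenable groups arise from finite and abelian groups by extensions and directed unions \cite{Chou}. By induction along this hierarchy, an infinite finitely generated one has a finite index subgroup with infinite abelianization: for an extension, use the quotient if it is infinite and the kernel otherwise. The existence of such a subgroup is detected by the completion, and property \T\ excludes it. The last assertion follows from Gromov's theorem \cite{Gromov}.

(2) Suppose that $\Lambda$ is such a subgroup and that $l_m=l$ for infinitely many $m$. Map $\Lambda$ to $\SL(l,k)$, where $k$ is a non-principal ultraproduct of the algebraic closures of the corresponding fields. By the Tits alternative \cite{Tits} and the Lie--Kolchin--Mal'cev theorem, a finite index subgroup $\Lambda'$ has triangularizable image. Since $\Lambda'$ is finitely generated, its image in infinitely many $\SL(l,\F_{q_m})$ is solvable. These images have bounded index, which contradicts the simplicity of $\PSL(l,\F_{q_m})$ for large $q_m$.
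\end{proof}

\section{Ingredients of the proof of Theorem~\ref{A}}\label{s:ing}

We write $[r]=\{1,\dots,r\}$. Fix $n\geq2$. Fix also a multiple $N\geq200n$ of $6$ such that, for every $h\geq N$, the interval $(h/2,4h/5)$ contains two primes. This is possible by the prime number theorem. These primes exceed $n$.

\subsection{A sufficient condition for being a frame}

Let $K=\prod_mK_m$ be as in Theorem~\ref{A}, and put $D=\bigoplus_mK_m$.

\begin{lemma}\label{frame}
Let $\Lambda\leqslant K$ be finitely generated and project onto every $K_m$. Then $\Lambda$ is dense. If $\Lambda/(\Lambda\cap D)$ has no non-trivial finite quotient, then $\Lambda$ is a frame.
\end{lemma}

\begin{proof}
The only simple quotient of $K_m$ is $\PSL(l_m,\F_{q_m})$, and these groups are pairwise non-isomorphic. Density follows from Goursat's lemma.

Under the second hypothesis, $\Lambda\cap D$ maps onto every finite quotient of $\Lambda$. Given $g,h\in K_m$, choose $\tilde g\in\Lambda\cap D$ with $m$-th coordinate $g$. By density, choose $\tilde h\in\Lambda$ that has $m$-th coordinate $h$ and is trivial on the rest of the support of $\tilde g$. Then $[g,h]=[\tilde g,\tilde h]\in\Lambda$. As $K_m$ is perfect, $D\leqslant\Lambda$.

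Let $\pi$ be a homomorphism from $\Lambda$ to a finite group. The groups $\pi(K_m)$ are perfect and commute pairwise, so the non-trivial ones are distinct. Hence $\pi(K_m)=1$ for all $m$ beyond some $M$. Write $\Lambda=\prod_{m\leq M}K_m\times\Lambda'$, where $\Lambda'\leqslant\prod_{m>M}K_m$. Then $\pi$ kills $\Lambda'\cap D$, and $\Lambda'/(\Lambda'\cap D)\simeq\Lambda/D$. So $\pi$ kills $\Lambda'$ and extends continuously to $K$.
\end{proof}

\subsection{Elementary groups and property \T}

For a unital ring $A$, let $\E(N,A)$ be the group generated by the elementary matrices $e_{\mu\nu}(r)$, where $\mu\neq\nu\in[N]$ and $r\in A$. For distinct indices we have $[e_{\mu\nu}(r),e_{\nu\tau}(r')]=e_{\mu\tau}(rr')$. The group $\E(N,A)$ contains the group $\Alt([N])$ of even permutation matrices. By the Whitehead lemma,
\begin{equation}\label{white}
\diag(g,g,1,\dots,1)\in\E(N,A)\qquad\text{if $g\in A$ and $g^2=1$.}
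\end{equation}

\begin{theorem}[{\cite[Theorems~1.1 and 5.5]{EJ}; see also \cite[Theorem~1.2]{EJK}}]\label{EJ}
\leavevmode
\begin{enumerate}[$(1)$]
\item If $A$ is finitely generated, then $\E(N,A)$ has property \T.
\item Let $G$ be generated by six abelian subgroups $Y_{ij}$, $i\neq j\in[3]$, such that
\[
[Y_{ij},Y_{ik}]=[Y_{ji},Y_{ki}]=1\quad\text{and}\quad[Y_{ij},Y_{jk}]=Y_{ik}
\]
whenever $\{i,j,k\}=[3]$. Then $\bigcup Y_{ij}$ is a Kazhdan subset of $G$.
\end{enumerate}
\end{theorem}

In (2), suppose that each $Y_{ij}$ lies in a product of two subgroups of $G$ with property \T. Then $G$ has property \T. Indeed, a vector that is almost fixed by a finite Kazhdan subset of such a subgroup is close to a vector fixed by that subgroup. So almost invariance under a suitable finite set implies uniform almost invariance under $\bigcup Y_{ij}$.

The next lemma is a variant of an argument in \cite[Section~2]{MimuraLW}.

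\begin{lemma}[Encoding of $H$]\label{H}
Let $H$ be a countable RF group, and let $I_m$ be finite sets with $\#I_m\to\infty$. There exist $g_1,\dots,g_4\in\prod_m\Sym(I_m)$ such that $H$ embeds into $\E(N,A)$ for every unital subring $A\subseteq\prod_m\End(\F_{q_m}^{I_m})$ containing $g_1,\dots,g_4$.
\end{lemma}

\begin{proof}
By Wilson's theorem \cite{Wilson}, $H$ embeds into a $2$-generated RF group. The latter embeds into $\prod_m\Sym(I_m)$ through its actions on a slowly growing sequence of finite quotients. Every permutation is a product of two permutations of order at most $2$. Hence $H\leqslant\langle g_1,\dots,g_4\rangle$ with $g_i^2=1$. By \eqref{white}, the map $h\mapsto\diag(h,h,1,\dots,1)$ takes values in $\E(N,A)$.
\end{proof}

\subsection{Reducing the number of generators}

The following commutator computation plays the role of the Hall-type argument in \cite{Mimura}.

\begin{lemma}\label{hall}
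Let the ring $A$ be generated by $r_1=1,r_2,\dots,r_d$, and let $M>4d$. Let $x=\prod_{j=1}^de_{\mu_j\nu_j}(r_j)$, where the $2d$ indices in $[M]$ are distinct. Then $\langle\Alt([M]),x\rangle=\E(M,A)$.
\end{lemma}

\begin{proof}
Fix $j$. Choose an even permutation that sends $\mu_1$ to $\nu_j$ and sends the other $2d-1$ indices to indices not used in $x$. Let $\tau$ be the image of $\nu_1$, and let $y$ be the corresponding conjugate of $x$. Then $[x,y]=[e_{\mu_j\nu_j}(r_j),e_{\nu_j\tau}(1)]=e_{\mu_j\tau}(r_j)$. The $\Alt([M])$-conjugates of these elements generate $\E(M,A)$.
\end{proof}

\begin{lemma}[One generator of order $n$]\label{root}
Let the ring $A$ be generated by ten elements, one of which is $1$. There exists $v\in\E(N,A)$ with $v^n=1$ and $\langle\Alt([N]),v\rangle=\E(N,A)$ that differs from the identity only in the lower right block of size $20n$.
\end{lemma}

\begin{proof}
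Let $\sigma\in\Alt([N])$ be a product of twenty disjoint $n$-cycles on the last $20n$ indices. Form $x$ as in Lemma~\ref{hall}, using one index from each cycle, and put $v=x\sigma x^{-1}$. Then $v\sigma^{-1}=x\cdot\sigma x^{-1}\sigma^{-1}$ satisfies the hypothesis of Lemma~\ref{hall} with $d=20$.
\end{proof}

\begin{lemma}\label{alt}
Let $\Theta$ be a set of $h\geq N$ points, and let $\Theta',\Theta''$ be disjoint subsets of at most $h/10$ points each. Let $\ell\in(h/2,4h/5)$ be a prime. Then $\Alt(\Theta)$ is generated by a cycle of odd length fixing $\Theta'$ pointwise and an $\ell$-cycle fixing $\Theta''$ pointwise.
\end{lemma}

\begin{proof}
Take an $\ell$-cycle whose support $S$ contains $\Theta'$ and avoids $\Theta''$. Let the other cycle run through $\Theta\setminus S$ and one or two points of $S\setminus\Theta'$, so that its length is odd. The group they generate is transitive, and it is primitive because $\ell>h/2$ is prime. By Jordan's theorem \cite[Theorem~3.3E]{DM}, a primitive group containing a cycle of prime length at most $h-3$ contains $\Alt(\Theta)$.
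\end{proof}

\subsection{Chains and tiles}

Let $V=\{1,b,c,bc\}$ be the Klein four-group, and let $\chi_1,\chi_2,\chi_3\colon V\to\{\pm1\}$ be its non-trivial characters. Note that $\chi_1\chi_2\chi_3=1$. Put $F=\langle a\mid a^2\rangle\ast V$.

A \textit{chain} of length $r$ is an expression
\[
\epsilon_1*_{i_1}\epsilon_2*_{i_2}\cdots*_{i_{r-1}}\epsilon_r,\qquad \epsilon_j\in\{0,1\},\quad i_j\in[3].
\]
We regard it as a path with vertex set $[2r]$. The vertices $2j-1$ and $2j$ have \textit{colour} $\epsilon_j$, and $a$ exchanges them. An element $\beta\in V$ exchanges the vertices $2j$ and $2j+1$ of the \textit{connector} $*_{i_j}$ if $\chi_{i_j}(\beta)=-1$, and fixes them otherwise. It also fixes the end vertices $1$ and $2r$. In this way $F$ acts on every chain.

Define the \textit{tiles} by $X_0=1$, $X_1=0$ and, for $k\geq1$,
\begin{equation}\label{tiles}
X_{k+1}=X_k*_1X_k*_2X_k*_3X_k\;*_1\;X_{k-1}\;*_1\;X_k*_3X_k*_2X_k*_1X_k.
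\end{equation}
They are palindromes. Their lengths satisfy $\lambda_0=\lambda_1=1$ and $\lambda_{k+1}=8\lambda_k+\lambda_{k-1}$. So for $k\geq1$ the numbers $\lambda_k$ and $\lambda_{k+1}$ are coprime, and $8\lambda_k\leq\lambda_{k+1}\leq9\lambda_k$. The number of letters $1$ in $X_k$ satisfies the same recursion. Solving it shows that their proportion tends to the irrational number $1/(5+\sqrt{17})$.

For $k\geq1$, a \textit{$k$-chain} is a chain made of copies of $X_k$ and $X_{k+1}$, joined by arbitrary connectors. Every $(k+1)$-chain is a $k$-chain. Every $k$-chain begins and ends with $X_k$, so its end vertices have colour $0$.

Let $F$ act on the compact space $\Xi=\{0,1\}^F$ by $(f\xi)(f')=\xi(f'f)$. The \textit{code} $\kappa(x)\in\Xi$ of a vertex $x$ sends $f$ to the colour of $fx$. The map $\kappa$ is equivariant.

\begin{lemma}[Aperiodicity]\label{aper}
Suppose that, for every $k$, the point $\xi\in\Xi$ lies in the closure of the set of codes of vertices of $k$-chains. Then the orbit $O=F\xi$ is infinite.
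\end{lemma}

\begin{proof}
Suppose that $O$ is finite. Choose a finite set $F_0\subseteq F$, containing the identity, on which the points of $O$ are pairwise different. Given $k$ and $M$, there is a vertex $x$ of a $k$-chain such that $\kappa(fx)$ and $f\xi$ agree on $F_0$ for all $f$ of length at most $M$. Then $\psi(fx)=f\xi$ is a well-defined map from the $M$-ball about $x$ to $O$. It commutes with the generators of $F$ in the interior of the ball, and $\psi(y)$ determines the colour of $y$.

On any $V$-set, let $\bar b$ exchange the two points of each orbit of size $2$ and fix all other points. The $V$-orbits in a chain have size at most $2$, so $\psi$ also commutes with $\bar b$. Hence the colours of the vertices $(\bar ba)^jx$, $0\leq j<M/2-1$, form a sequence with period $P=(\#O)!$.

This sequence reads the letters of the chain one at a time, turning back at the ends. If $M$ is large, it reads a whole copy of $X_k$. So the letters of $X_k$ have period $P$ for every $k$. This contradicts the irrationality of the limiting proportion of ones.
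\end{proof}

\subsection{Rosettes}\label{ss:ros}

A \textit{rosette of type $j$}, where $0\leq j<2N$, consists of four chains and a set $Z$ of $j$ points. It is a \textit{$k$-rosette} if its chains are $k$-chains. Let $I$ be the disjoint union of their vertex sets, and let $\partial I$ be the set of the eight end vertices. Put
\[
\Omega=([N]\times I)\sqcup Z,\qquad\Theta_j=([N]\times\partial I)\sqcup Z.
\]
We call $\{\nu\}\times I$ the $\nu$-th \textit{layer} and $\Theta_j$ the \textit{hub}. We label $\partial I$ and $Z$ once and for all, so that $\Theta_j$ depends only on $j$. The set $Z$ serves only to make $\#\Omega$ arbitrary. Distances are measured in the graph obtained from the four paths by identifying $\partial I$ to a single vertex, over which the hub lies.

Define
\[
L=\Alt([N])\times\Alt([N])\times\prod_{0\leq j<2N}\Alt(\Theta_j),\qquad\Gamma=L\ast\langle s\mid s^2\rangle .
\]
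Words and balls for $\Gamma$ and its quotients refer to the generating set $L\cup\{s\}$. The group $\Gamma$ acts on the set $\Omega$ of a rosette of type $j$ as follows.
\begin{itemize}
\item The first factor of $L$ acts on $[N]\times\{x\}$ for each $x\notin\partial I$ of colour $0$. The second factor does so for colour $1$.
\item The factor $\Alt(\Theta_j)$ acts on the hub. The factors for the other types act trivially.
\item The element $s$ fixes $Z$, and $s(\nu,x)=(\nu,s_\nu x)$, where
\[
(s_1,\dots,s_N)=(a,a,b,b,c,c,1,\dots,1).
\]
\end{itemize}
The same rules define an action on $[N]\times[2r]$ for a single chain of length $r$. In that case there is no hub, and the end vertices are treated like all others.

The group $L$ contains a diagonal copy of $\Alt([N])$ that permutes the layers and fixes $Z$. We call its elements \textit{layer permutations}. If $\nu\leq6$ and $\sigma=(\nu\ 7\ 8)$, then $s\sigma s\sigma^{-1}$ acts as $s_\nu$ on two layers and trivially elsewhere. Conjugating by a layer permutation, we obtain for each $f\in\{a,b,c\}$ an element $\tilde f\in\Gamma$ that acts as
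\begin{equation}\label{tilde}
\tilde f=\diag(f,f,1,\dots,1).
\end{equation}

Let $G_k$ be the quotient of $\Gamma$ by the kernel of its action on all $k$-rosettes. We have surjections $G_1\to G_2\to\cdots$, and we denote their direct limit by $Q$.

\section{Proof of Theorem~\ref{A}}\label{s:A}

\subsection{Counting crossings}

Fix a word $g$ of length $R$. Applying its letters one at a time to a point gives a \textit{trajectory}, indexed by the times $0,\dots,R$. A trajectory is determined by its position at any one time.

A \textit{crossing} of a chain $P$ is a pair $(\tau,\nu)$ such that the trajectory which is at $(\nu,1)$ at time $\tau$ later reaches the last vertex, without being over vertex $1$ in between. Let $S(P)$ be the set of crossings. Then $\#S(P)\leq NR$, and $S(P')\subseteq S(P)$ if $P'$ begins with $P$. The set $S(P)$ also describes the passages from end to end through a copy of $P$ in a larger chain or in a rosette. If $P$ is a palindrome, it does so in both directions.

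The next lemma is a form of the U-turn argument of \cite{Nek,BNZ}.

\begin{lemma}[Contraction]\label{cross}
If $P$ is a palindrome and $P'=P*_1P*_2P*_3P$, then $\#S(P')\leq\frac45\#S(P)$. Consequently, $\#S(X_k)\leq NR(4/5)^{k-1}$ for $k\geq1$.
\end{lemma}

\begin{proof}
Let $\eta\in S(P)$, and follow its trajectory in $P$ after it has reached the last vertex. Suppose that it returns to vertex $1$. Let $\eta^+$ consist of the time and the layer of its last visit to the last vertex before this return. By symmetry, $\eta^+\in S(P)$. Let $\beta(\eta)$ be the product of the elements $s_\nu\in V$ applied to the trajectory at the last vertex between these two crossings. Running time backwards shows that the partial map $\eta\mapsto\eta^+$ is injective. It increases time, so it partitions $S(P)$ into strings $\eta,\eta^+,\eta^{++},\dots$.

The map that folds $P*_iP$ onto $P$ at the middle connector is equivariant. A trajectory changes copies exactly when an element $\beta$ with $\chi_i(\beta)=-1$ is applied at this connector. This gives the following rule. Suppose that a trajectory in $P'$ crosses a copy of $P$ by $\eta$, in either direction, and arrives at a connector $*_i$. If $\eta^+$ is undefined, it never reaches the far end of either adjacent copy. Otherwise it next crosses one of these two copies by $\eta^+$. It \textit{passes} to the next copy if $\chi_i(\beta(\eta))=-1$, and it \textit{turns back} if $\chi_i(\beta(\eta))=1$.

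Call $\eta$ \textit{good} if $\eta\in S(P')$. The last element of a string is not good. Suppose that five consecutive elements $\eta_1,\dots,\eta_5$ are good, and put $\beta_j=\beta(\eta_j)$. Then $\chi_1(\beta_j)=-1$ for all $j\in[5]$, since the trajectory of $\eta_j$ may not turn back at $*_1$ on its first arrival.

Next let $j\leq3$. If $\chi_2(\beta_{j+1})=1$, then the trajectory of $\eta_j$ turns back at $*_2$. It passes $*_1$ because $\chi_1(\beta_{j+2})=-1$, and returns to vertex $1$. This is impossible, so $\chi_2(\beta_2)=\chi_2(\beta_3)=\chi_2(\beta_4)=-1$.

It follows that $\chi_3(\beta_3)=\chi_1(\beta_3)\chi_2(\beta_3)=1$. So the trajectory of $\eta_1$ passes $*_1$ and $*_2$ and turns back at $*_3$. It then passes $*_2$ by $\beta_4$ and $*_1$ by $\beta_5$, and returns to vertex $1$. This contradicts the goodness of $\eta_1$.

Thus every run of good elements has length at most $4$ and is followed by an element that is not good. The last assertion follows from \eqref{tiles}.
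\end{proof}

\subsection{The limit group}

In this subsection $C$ denotes constants that depend only on $N$.

\begin{proposition}\label{limit}
\begin{enumerate}[$(1)$]
\item If $\lambda_k>2R$, then the ball of radius $R\geq1$ in $G_k$ has at most $\exp(CR^{0.91})$ elements.
\item Every element of $\Gamma$ has finite order in some $G_k$.
\item The group $Q$ has no non-trivial finite quotient.
\end{enumerate}
\end{proposition}

\begin{proof}
Call two tiles of an $i$-chain or an $i$-rosette \textit{neighbours} if a connector joins them or if both meet the hub. A tile has at most eight neighbours. Its \textit{star} is the set of points lying over it or over a neighbour; it has at most $C9^i$ points. A trajectory that visits both a tile and the complement of its star crosses one of the neighbours.

(1) Put $\alpha=\log9/\log(45/4)<0.908$. Consider either a chain $X_j$ or a rosette whose four chains equal $X_j$. We claim that at most $CR^\alpha$ trajectories of a word of length $R$ visit any given vertex.

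Let $i\geq1$ be least with $(45/4)^i\geq R$. Then $R(4/5)^i\leq9^i\leq9R^\alpha$. If $j<i$, there are at most $C9^i$ points in all. Otherwise, decompose into tiles $X_i$ and $X_{i+1}$, and take a tile containing the vertex. At most $C9^i$ trajectories start in its star. By Lemma~\ref{cross}, at most $16\,\#S(X_i)\leq C9^i$ trajectories cross one of its neighbours. This proves the claim.

We may assume that $k$ is least with $\lambda_k>2R$, so that $k\leq C\log(2R)$. The \textit{test rosettes} are the $2N$ rosettes, one of each type, whose four chains equal $X_{k+2}$. Consider an $R$-ball in a $k$-rosette. If it contains the hub, then it lies in the $2R$-ball about the hub, which is the same for all $k$-rosettes of a given type. Otherwise it lies in a copy of $X_k$, $X_{k+1}$ or $X_k*_iX_k$, and each of these occurs in $X_{k+2}$ away from the ends. Hence two words of length at most $R$ that act equally on the test rosettes are equal in $G_k$.

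By \eqref{tiles}, the action of a word on $X_{j+1}$ is determined by its actions on $X_j$ and $X_{j-1}$, together with the initial and final points of the trajectories that visit one of the eight displayed connectors. By the claim, for $j\leq k+1$ this list of points has at most $\exp(CkR^\alpha)$ possible values. Similarly, the action on a test rosette is determined by the action on $X_{k+2}$ and by such a list for the hub. Altogether there are at most $\exp(Ck^2R^\alpha)\leq\exp(CR^{0.91})$ possibilities.

(2) Let $g$ be a word of length $R$, and choose $k$ with $NR(4/5)^{k-1}<1$. Suppose that $X_k$ has a crossing for some word $g^M$. Shifting time by multiples of $R$ gives $M'+1$ crossings for $g^{M+M'}$. For large $M'$, this contradicts Lemma~\ref{cross}. So in every $k$-rosette, each $\langle g\rangle$-orbit lies in a star. The orbits therefore have bounded size, and $g$ has finite order in $G_k$.

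(3) For a clopen set $U\subseteq\Xi$ and $\sigma\in\Alt([N])$, let $\sigma^U$ act on every $1$-rosette by $\sigma$ on $[N]\times\{x\}$ if $\kappa(x)\in U$, and trivially elsewhere. Put $A_U=\{\sigma^U:\sigma\in\Alt([N])\}$. Since $\Alt([N])$ is perfect,
\begin{equation}\label{cap}
[A_U,A_{U'}]=A_{U\cap U'}.
\end{equation}

We claim that $A_U\leqslant G_1$ for every $U$. The group $A_\Xi$ consists of the layer permutations. For $U=\{\xi:\xi(1)=1\}$, the group $A_U$ is the second factor of $L$, because end vertices have colour $0$. The family of sets for which the claim holds is closed under complements and, by \eqref{cap}, under intersections. Since $N$ is even, \eqref{tilde} shows that $G_1$ contains $\diag(f,\dots,f)$ for every $f\in F$, and this element conjugates $A_U$ to $A_{fU}$. The claim follows.

Now let $\pi$ be a homomorphism from $Q$ to a finite group. Let $\Xi_0$ be the set of $\xi$ such that $\pi(A_U)\neq1$ for every clopen neighbourhood $U$ of $\xi$. It is $F$-invariant. It is finite, because disjoint neighbourhoods of its points give non-trivial perfect subgroups that commute, and hence are distinct. If $U$ contains no code of a vertex of a $k$-chain, then $A_U$ is trivial in $G_k$. So Lemma~\ref{aper} applies to every point of $\Xi_0$, and $\Xi_0$ is empty.

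By compactness and \eqref{cap}, the space $\Xi$ has a finite partition into clopen sets $U$ with $\pi(A_U)=1$. Hence $\pi$ kills the layer permutations. Their normal closure contains $L$, since they project non-trivially to each simple factor. It also contains $\tilde a,\tilde b,\tilde c$, and in $G_1$ the element $s$ is a product of conjugates of these. So $\pi$ is trivial.
\end{proof}

\subsection{The key proposition: a twist that short words cannot detect}

\begin{proposition}[Key proposition]\label{key}
Let $k\geq1$, let $l\geq34N\lambda_k^2$, and let $q$ be a prime power. There is a surjective homomorphism $\rho'\colon\Gamma\to\SL(l,\F_q)$ with the following property. If $\lambda_k>2R$, then any two words of length at most $R$ that are equal in $G_k$ have the same image under $\rho'$.
\end{proposition}

\begin{proof}
\textit{Construction.} Write $l=2Nr+j$ with $0\leq j<2N$. Then $r\geq17\lambda_k^2\geq8\lambda_k+\lambda_k\lambda_{k+1}$. By coprimality, $r-8\lambda_k$ is a non-negative integer combination of $\lambda_k$ and $\lambda_{k+1}$. So there is a $k$-rosette of type $j$ with $\#\Omega=l$, all four of whose chains begin with $X_k*_1X_k$. Let $z_i$ and $z_i'$ be the left and right vertices of this connector $*_1$ in the $i$-th chain.

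Let $\rho$ be the permutation representation of $\Gamma$ on $\F_q^\Omega=(\F_q^I)^N\oplus\F_q^Z$. Choose a generator $\zeta$ of $\F_q^\times$, and put $T=e_{12}(1)e_{34}(\zeta)\in\SL(4,\F_q)$. We modify the representation of $F$ on $\F_q^I$ in one place. Each $\beta\in V$ with $\chi_1(\beta)=-1$ now acts on the span of $z_1,\dots,z_4,z_1',\dots,z_4'$ by
\[
\begin{pmatrix}0&T^{-1}\\T&0\end{pmatrix}\qquad\text{instead of}\qquad\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
This is again a representation of $F$, which we call \textit{twisted}. Define $\rho'=\rho$ on $L$, and $\rho'(s)=\diag(s_1,\dots,s_N)\oplus1$ with the twisted operators $s_\nu$. Each of the involutions $a,b,c$ occurs twice, so $\rho'$ takes values in $\SL(l,\F_q)$. Formula \eqref{tilde} remains valid.

\textit{Short words.} The four initial copies of $X_k*_1X_k$ are identical, so the space over them is a tensor product of the space over one copy with $\F_q^4$. Let $\varphi$ act by $1\otimes T$ on the part over the second tile $X_k$, and as the identity on all other basis vectors. By the definition of the twist,
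\[
\rho'(\gamma)\varphi\,\omega=\varphi\rho(\gamma)\,\omega
\]
for every $\gamma\in L\cup\{s\}$ and every basis vector $\omega$ over an interior vertex of these four copies.

Let $U$ be the span of the basis vectors at distance at most $R$ from one of the $z_i,z_i'$. Then $\varphi U=U$. Let $g$ be a word of length at most $R$. Since $\lambda_k>2R$, the trajectories of these basis vectors stay over interior vertices. Hence $\rho'(g)=\varphi\rho(g)\varphi^{-1}$ on $U$. The trajectory of any other basis vector avoids the twisted connectors, so $\rho'(g)$ and $\rho(g)$ agree on it. Thus $\rho(g)$ determines $\rho'(g)$, as required.

\textit{Surjectivity.} We first show that $G=\rho'(\Gamma)$ contains $\Alt(\Omega)$. It contains the alternating group of $([N]\times I')\sqcup Z$ for $I'=\partial I$. Suppose that this holds for some $I'\supseteq\partial I$, and let $x\in I'$ be joined to $y\notin I'$ by an untwisted edge. Choose $f\in\{a,b,c\}$ with $fx=y$. The operator $\rho'(\tilde f)$ permutes the basis vectors over $\{x,y\}$ and preserves the span of the others. So it conjugates the $3$-cycle on $(1,x),(3,x),(4,x)$ to the $3$-cycle on $(1,y),(3,x),(4,x)$. After conjugating by layer permutations, we can add $y$ to $I'$. Each chain has just one twisted edge, so every vertex is eventually added.

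Finally, take $f\in\{b,c\}$ with $\chi_1(f)=-1$. The permutation $\rho(\tilde f)$ is even, so $\rho(\tilde f)\rho'(\tilde f)\in G$. This matrix is the direct sum of $T,T^{-1},T,T^{-1}$ and an identity matrix. By Lemma~\ref{hall} with $d=8$, we get $G=\E(l,\F_q)=\SL(l,\F_q)$.
\end{proof}

\subsection{An overgroup with property \T}\label{ss:T}

Write $K=K'\times K''$, where $K''$ is the finite product of the factors with $l_m<34N$. For each factor of $K'$, apply Proposition~\ref{key} with the largest admissible $k=k_m$. Then $k_m\to\infty$. Let $I_m$, $Z_m$ and $j_m$ denote the data of the rosette used. We obtain a homomorphism $\Gamma\to K'$, and we keep the names $L$ and $s$ for the images. None of this depends on $H$.

Given $H$, let $A_0\subseteq\prod_m\End(\F_{q_m}^{I_m})$ be the ring generated by the following ten elements:
\begin{itemize}
\item the identity and the twisted operators $a,b,c$;
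\item the coordinate projection $p_1$ onto the vertices of colour $1$;
\item the coordinate projection $p_o$ onto one fixed vertex $o\in\partial I$;
\item the elements $g_1,\dots,g_4$ of Lemma~\ref{H}.
\end{itemize}
We regard $\E(N,A_0)$ as a subgroup of $K'$ that acts trivially on each $\F_{q_m}^{Z_m}$.

\begin{proposition}\label{kazhdan}
The group $\Delta=\langle L,\E(N,A_0)\rangle$ contains $s$ and a copy of $H$. It is normally generated by $L$, and it has property \T.
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{white} and Lemma~\ref{H}. Modulo the normal closure of the layer permutations, we have $e_{13}(r)=[e_{12}(r),e_{23}(1)]\equiv[e_{45}(r),e_{23}(1)]=1$. So $L$ normally generates $\Delta$.

For $\alpha,\beta\in\Theta_j$, let $E^{(j)}_{\alpha\beta}$ be the matrix unit $E_{\alpha\beta}$ in the factors with $j_m=j$, and $0$ in the others. For $x,y\in\partial I$, define $E^{(j)}_{xy}\in\prod_m\End(\F_{q_m}^{I_m})$ in the same way. Let $A$ be the ring generated by $A_0$ and the finitely many $E^{(j)}_{xy}$.

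We claim that $\E(N,A)\leqslant\Delta$. In every factor, $e_{12}(p_o)=1+E_{\alpha\beta}$ with $\alpha=(1,o)$ and $\beta=(2,o)$. Conjugate it by an element of $\Alt(\Theta_j)$ that sends $(\alpha,\beta)$ to $(\beta,\gamma)$, where $\gamma$ is a third point. The commutator of $e_{12}(p_o)$ with this conjugate is $1+E^{(j)}_{\alpha\gamma}$. Its $\Alt(\Theta_j)$-conjugates include all $e_{12}(E^{(j)}_{xy})$, which proves the claim.

Let $J$ be the additive group spanned by all $E^{(j)}_{\alpha\beta}$; it is closed under multiplication. Let $B$ be the ring generated by $J$ and $\Mat_N(A)$, where the latter is extended by zero on $\F_{q_m}^{Z_m}$. Split the layers into three blocks of $N/3$ layers, with coordinate projections $f_1,f_2,f_3$. Put $f=f_1+f_2+f_3$ and $f_0=1-f\in J$. The ring $B$ is spanned by alternating products of elements of $J$ and of $\Mat_N(A)$, and $fJf\subseteq\Mat_N(A)$. Therefore
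\begin{equation}\label{corner}
fBf=\Mat_N(A).
\end{equation}

Put $(h_1,h_2,h_3)=(f_0+f_1,f_2,f_3)$ and $Y_{ik}=1+h_iBh_k$ for $i\neq k$. The two-sided ideal generated by any $h_i$ contains $\Mat_N(A)$. It thus contains some $E^{(j)}_{\alpha\beta}$ for each $j$, hence $J$, and hence $1$. It follows that the groups $Y_{ik}$ satisfy the commutator relations of Theorem~\ref{EJ}(2).

Let $i\neq k\in[3]$. By \eqref{corner}, we have $1+f_iBf_k\subseteq\E(N,A)$. The $i$-th block contains $8N/3$ points of the hub, while $\#Z_m<2N$. So some element of $\prod_j\Alt(\Theta_j)\subseteq1+J$ moves every $Z_m$ into the $i$-th block and fixes the $k$-th block pointwise. It conjugates $1+f_0Bf_k$ and $1+f_kBf_0$ into $\E(N,A)$. Consequently, each $Y_{ik}$ lies in a product of two $\Delta$-conjugates of $\E(N,A)$.

By Theorem~\ref{EJ} and the comment after it, it remains to show that the $Y_{ik}$ generate $\Delta$. They contain those $e_{\mu\nu}(r)$ with $r\in A$, and those $1+E^{(j)}_{\alpha\beta}$, whose two indices belong to different $h_i$. Commutators give all other pairs of distinct indices. So the group they generate contains $\E(N,A)$ and every $\Alt(\Theta_j)$. Now $L$ is generated by the $\Alt(\Theta_j)$, the layer permutations, and its second factor. The second factor lies in $\E(N,A)$: write $\sigma\in\Alt([N])$ as a product of matrices $e_{\mu\nu}(\pm1)$, and replace each of them by $e_{\mu\nu}(\pm p_1)$.
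\end{proof}

\subsection{Proof of Theorem~\ref{A}}

\begin{proof}[Construction of $w$ and $t$]
Apply Lemma~\ref{alt} to each factor of $L$. Let $\Theta'$ consist of the points in the first six layers, and $\Theta''$ of those in the last $20n$ layers. Use different primes $\ell$ for the two factors $\Alt([N])$. The cycles of odd length form an element $w_0\in L$, and the $\ell$-cycles form an element $t_0\in L$.

A subdirect product of non-abelian finite simple groups is the full product unless two coordinates are linked by an isomorphism. Only the two factors $\Alt([N])$ are isomorphic, and $t_0$ has different orders in them. So $\langle w_0,t_0\rangle=L$.

In $K'$, put $w=sw_0$ and $t=t_0$. There the involution $s$ commutes with $w_0$, which has odd order. Hence $w$ and $t$ generate the image of $\Gamma$ in $K'$.

If $n$ is not prime, we assume that all $l_m\geq34N$, so that $K''$ is trivial. If $n$ is prime, choose in each factor of $K''$ a non-central element of order prime to $n$ as the coordinate of $t$. Every non-trivial element of a finite simple group belongs to a generating pair \cite{GK}. Since the factor is perfect, we can choose the coordinate of $w$ so that the two generate it. In both cases $t$ has finite order prime to $n$.
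\end{proof}

\begin{proof}[Proof of $(1)$ and of the growth bound]
By Proposition~\ref{key}, $\Lambda_1$ projects onto every factor. Moreover, an element of $\Gamma$ that is trivial in $Q$ is trivial in all but finitely many factors. So $\Lambda_1/(\Lambda_1\cap D)$ is a quotient of $Q$. By Proposition~\ref{limit} and Lemma~\ref{frame}, $\Lambda_1$ is a torsion group and a frame.

Fix $r\geq1$ and let $k$ be least with $\lambda_k>2r$, so that $\lambda_k\leq18r$. Let $c(r)$ be the order of the product of the finitely many factors with $l_m<34N(18r)^2$. All other factors have $k_m\geq k$. By Propositions~\ref{limit}(1) and~\ref{key}, the ball of radius $r$ in $\Gamma$ has at most $\exp(Cr^{0.91})$ images in their product. Since $w$ and $t$ are given there by words of length at most $2$, the ball of radius $R$ in $\Lambda_1$ has at most
\[
c(r)\exp\bigl(Cr^{0.91}\lceil2R/r\rceil\bigr)
\]
elements. Letting first $R$ and then $r$ tend to infinity shows that the growth is subexponential. It is not polynomial by \cite{Gromov}, because $\Lambda_1$ is an infinite torsion group.

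If $(q_m)_m$ is bounded, then $\log c(r)=O(r^6)$. The choice $r=\lceil R^{1/7}\rceil$ gives the bound $\exp(O(R^{0.99}))$.
\end{proof}

\begin{proof}[Proof of $(2)$]
Given $H$, take $A_0$ and $\Delta$ from Subsection~\ref{ss:T}, and take $v\in\E(N,A_0)\leqslant K'$ from Lemma~\ref{root}. In $K'$, the element $t$ is a permutation that fixes the last $20n$ layers pointwise. So $t$ commutes with $v$. Choose $d$ with $t^{dn}=t$, and put
\[
u=t^dv.
\]
Then $u^n=t$, and hence $\Lambda_2=\langle w,u\rangle=\langle\Lambda_1,v\rangle$. Since $D\leqslant\Lambda_1$, we have $\Lambda_1=\langle L,s\rangle\times K''$. Lemma~\ref{root} and Proposition~\ref{kazhdan} now give $\Lambda_2=\Delta\times K''$. This group has property \T\ and contains $H$.

Finally, $\Lambda_2$ is normally generated by $\Lambda_1$, and $\Lambda_1/D$ has no non-trivial finite quotient. So $\Lambda_2/D$ has none either, and $\Lambda_2$ is a frame by Lemma~\ref{frame}.
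\end{proof}

\section{Proof of Theorem~\ref{B}}\label{s:B}

The smaller group here is a variant of the group generated by a shift and a transvection, which goes back to \cite{LW}.

\begin{proof}[Proof of Theorem~$\ref{B}$]
Let $N$ be as in Section~\ref{s:ing}, and identify $\F_p^{Ni}$ with $(\F_p^{\Z/i\Z})^N$. In $\prod_{i\geq2}\End(\F_p^{\Z/i\Z})$, consider the reflections $a\colon x\mapsto-x$ and $b\colon x\mapsto1-x$, and the matrix units $E_{x,x+1}$ for $x\in\Z$. Let $s=\diag(ba,\dots,ba)$. It shifts every layer by one step and commutes with $\Alt([N])$.

By Lemma~\ref{alt}, we have $\Alt([N])=\langle w_0,t_0\rangle$, where $t_0$ is a cycle of prime length $\ell\nmid pn$ that fixes the last $20n$ indices. As $\ell<4N/5$, it fixes two further indices $\mu,\nu$. Put
\[
t_1=e_{\mu\nu}(E_{0,1}),\qquad w=sw_0,\qquad t=t_0t_1.
\]

(1) The elements $t_0$ and $t_1$ commute and have coprime orders $\ell$ and $p$, so both lie in $\langle t\rangle$. The conjugates of $t_0$ by powers of $w$ generate a non-trivial normal subgroup of $\Alt([N])$. Hence $\langle w,t\rangle=\langle\Alt([N]),s,t_1\rangle$.

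The normal closure $M$ of $t_1$ is generated by the elements $e_{\mu'\nu'}(E_{x,x+1})$, where $\mu'\neq\nu'$ and $x\in\Z$. In the $i$-th factor, the products of the $E_{x,x+1}$ include all matrix units. So $M$ maps onto $\SL(Ni,\F_p)$, and $\langle w,t\rangle$ is dense by Lemma~\ref{frame}.

The generators of $M$ with $|x|\leq R$ act in the same way, on the same finite set of coordinates, in all factors with $i>2R+2$. They therefore generate a finite group. So the normal subgroup $M\cdot\Alt([N])$ is locally finite. The quotient by it is generated by $s$. Each element of $M\cdot\Alt([N])$ differs from a layer permutation in boundedly many entries, which no non-trivial power of $s$ does. So the quotient is $\Z$.

(2) Given $H$, let $A$ be the ring generated by $1,a,b,E_{0,1}$ and the elements $g_1,\dots,g_4$ of Lemma~\ref{H}. Since $N$ is even, \eqref{white} gives $s\in\E(N,A)$, so $\langle w,t\rangle\leqslant\E(N,A)$. Take $v$ from Lemma~\ref{root}, repeating generators to make up ten. The element $t$ commutes with $v$ and has order prime to $n$. Put $u=t^dv$, where $t^{dn}=t$. Then $u^n=t$ and $\langle w,u\rangle=\E(N,A)$. This group has property \T\ by Theorem~\ref{EJ}, and it contains $H$ by Lemma~\ref{H}.
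\end{proof}

\end{document}
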